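\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Wall modes in a rotating annulus: Ginzburg-Landau coefficients
that rotation tunes into chaos at any Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the complex Ginzburg-Landau equation for the wall mode
of a rapidly rotating annulus with rigid plates and a heat-conducting side wall.
For every Prandtl number, the wall can be chosen such that this mode is the
primary instability, bifurcates forward, and is carried across the
Benjamin-Feir-Newell line by a change of the rotation rate. Either coefficient
of the equation can be made arbitrarily large on the unstable side. The tuning is
due to a streaming flow in the $E^{1/4}$ layer, with $E$ the Ekman number. The
results are the leading terms of a matched asymptotic expansion for rapid rotation.
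\end{abstract}
\maketitle

Close to a forward Hopf bifurcation, the envelope of a traveling wave obeys the
complex Ginzburg-Landau equation (CGLE) \cite{CH}
\begin{equation}\label{cgle}
\partial_t A=A+(1+ic_1)\partial_x^2A-(1-ic_3)|A|^2A .
\end{equation}
Its phase diagram is invariant under a simultaneous sign change of $c_1$ and
$c_3$. On the line $c_1=-c_3$ the dynamics is relaxational. Beyond the Newell
line $c_1c_3=1$ all plane waves are unstable. There, simulations find phase chaos
near the line when $|c_1|$ is large, and defect chaos when $|c_3|$ is large
\cite{shraiman,chate}. An experimental study of these regimes calls for a system
in which a control knob moves $(c_1,c_3)$ across the Newell line.

Van Hecke and van Saarloos \cite{HS} showed numerically that the rotation rate of
an annular Rayleigh-B\'enard cell is such a knob. Their result concerns a bulk
mode, assumes stress-free plates, and requires a Prandtl number
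$0.1\lesssim\sigma\lesssim0.2$, for which they proposed superfluid helium
mixtures. In ordinary fluids the first instability is a wall mode, and its
coefficients were found to stay near the relaxational line \cite{KC,HS}.
Experiments in water \cite{NE,LE}, and calculations and simulations with rigid
plates \cite{plaut,scheel}, have likewise placed the wall mode on the stable side.
To our knowledge, no wall mode with $c_1c_3>1$ has been reported.

Here we remove the restriction on $\sigma$ by changing the side wall. A conducting
wall delays the onset of the wall mode \cite{HB,NE}. The wave then needs stronger
jets along the wall, and their Reynolds stress drives a streaming flow. Rigid plates
confine this flow to a layer whose width depends on the rotation rate, and so the
nonlinear frequency shift depends on it too. Let $d$ be the depth, $\nu$ the
viscosity, $\Omega_D$ the angular velocity, $\Omega=\Omega_Dd^2/\nu$, and $R$ the
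Rayleigh number. The relevant parameters are
\begin{equation}\label{Lam}
r=\frac{R}{2\pi^2\Omega},\qquad \Lambda=\frac{\pi r_c}{\sigma(4\Omega)^{1/4}},
\end{equation}
where the threshold $r_c$ is fixed by the wall alone. We take $r_c$ and $\Omega$
large, with $\sigma$ and $\Lambda$ fixed but arbitrary. Our main result is that
{\em for every $\sigma$ there are side walls for which the primary instability is a
single supercritical traveling wave, and for which the rotation rate sweeps the
CGLE from the stable into the chaotic part of its phase diagram}. Two kinds of wall
achieve this.

{\em (a)} For a conducting sheet of low thermal diffusivity,
\begin{equation}\label{resA}
c_1=\tfrac12,\qquad c_3=\frac{145\sqrt2-197+29\Lambda}{72}=0.112+0.403\,\Lambda .
\end{equation}
If the sheet also leaks heat to the outside, every point with $0<c_1\le\frac12$
and $c_1c_3>1$ can be reached.

{\em (b)} For a good conductor covered by a thin liner,
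\begin{equation}\label{resB}
c_1=-\frac{3M^2-1}{2\sqrt2\,M},\qquad c_3=-\frac{1+\mu\tau}{\mu-\tau},\qquad
\mu=\frac{3M-1}{\sqrt2},\qquad \tau=0.414-0.682\,\Lambda ,
\end{equation}
where $M\ge1$ measures the heat capacity of the surface. For every $M$ this path
crosses both the relaxational line and the Newell line.

The derivation uses matched asymptotic expansions and the standard amplitude
expansion. It is formal in the sense usual for such calculations, and we estimate
the neglected terms at the end. All decimals are evaluations of closed expressions.
We build on the linear theory of Herrmann and Busse \cite{HB} and on the nonlinear
reduced equations of Vasil {\em et al.} \cite{vasil}. The latter treat an insulating
wall at $r=O(1)$, include a depth-averaged flow and a weakly nonlinear analysis in a
cylinder, and remark that other walls could be coupled to their equations. At that
order the $E^{1/4}$ layer plays no role. What we add is the regime $r\sim E^{-1/4}$,
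where it does, and the resulting coefficients.

As in \cite{HS}, we use the Boussinesq approximation and neglect curvature and
centrifugal force. The units of length, time and temperature are $d/\pi$,
$d^2/\pi^2\kappa$ and $\Delta T/\pi$, with $\kappa=\nu/\sigma$ the thermal
diffusivity and $\Delta T$ the imposed temperature difference. With
$E=\pi^2/2\Omega$, the velocity ${\bf u}=(u,v,w)$ and the temperature deviation
$\theta$ obey
\begin{subequations}\label{bous}
\begin{align}
\frac E\sigma(\partial_t+{\bf u}\cdot\nabla){\bf u}+\hat z\times{\bf u}
&=-\nabla p+r\theta\hat z+E\nabla^2{\bf u},\qquad\nabla\cdot{\bf u}=0,\\
(\partial_t+{\bf u}\cdot\nabla)\theta&=w+\nabla^2\theta .
\end{align}
\end{subequations}
The plates $z=0,\pi$ are rigid and isothermal. The fluid lies in $y>0$, and the
side wall $y=0$ is rigid and obeys the heat balance
\begin{equation}\label{wall}
\partial_y\theta=Y\theta,\qquad Y=B-\beta(\partial_x^2+\partial_z^2)+\gamma\partial_t .
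\end{equation}
This describes a thin sheet with tangential conductance $\beta$ and heat capacity
$\gamma$. It is joined, through a liner of conductance $B$, to a good conductor
that carries the conductive temperature profile. We take the channel wide, and its
second wall so conducting that it stays below threshold. There is then no
counterpropagating wave.

\medskip
{\em Boundary layers and reduced equations.}
Two thin layers \cite{stew,green} line the wall. Their widths are
\begin{equation}
\delta=E^{1/3},\qquad \ell=(\pi^2E/2)^{1/4}=\pi(4\Omega)^{-1/4},
\end{equation}
so that $\Lambda=\ell r_c/\sigma$. At fixed $\Lambda$ and $\sigma$, both $r\delta$
and $\delta/\ell$ are $O(r^{-1/3})$.

Outside the $\delta$ layer the flow is geostrophic and hydrostatic:
$(u,v,w)=(-\partial_yp,\partial_xp,0)$ and $\partial_zp=r\theta$. Writing
$\theta=\sum_n\theta_n\sin nz$ and
$J(p,\theta)=\partial_xp\,\partial_y\theta-\partial_yp\,\partial_x\theta$, we have
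\begin{equation}\label{int}
\partial_t\theta+J(p,\theta)=\nabla^2\theta,\qquad
p=P-\sum_n\frac rn\,\theta_n\cos nz ,
\end{equation}
where $P(x,y,t)$ is the stream function of the depth-averaged flow.

Inside the $\delta$ layer we put $\eta=y/\delta$. The temperature is constant across
the layer to leading order. By Eq.~(\ref{bous}), the corrections to the outer
velocity and the correction $\Pi$ to the pressure satisfy
\[
\delta\,u=-\partial_\eta\Pi,\quad v=\partial_x\Pi+\partial_\eta^3\Pi,\quad
\delta\,\partial_\eta^2w=\partial_z\Pi,\quad \delta\,\partial_zw=-\partial_\eta^4\Pi .
\]
Hence $(\partial_\eta^6+\partial_z^2)\Pi=0$. For each $n$ there are three decaying
exponentials, and the conditions $u=w=0$ at $\eta=0$ leave one combination:
\[
\Pi=Q_n(x,t)\,f(n^{1/3}\eta)\cos nz,\qquad
f(\eta)=e^{-\eta/2}\Big(\cos\frac{\sqrt3\eta}2+\frac1{\sqrt3}\sin\frac{\sqrt3\eta}2\Big).
\]
Here $f(0)=1$, $f'(0)=0$ and $f'''=f$. The velocity corrections are
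$\delta\,(u,w)=-Q_n\partial_\eta f\,(\cos nz,\sin nz)$ and
$v=(\partial_x+n)Q_nf\cos nz$. The total normal velocity vanishes at the wall if
\begin{equation}\label{Q}
(\partial_x+n)Q_n=\frac rn\,\partial_x\theta_n\big|_{y=0}.
\end{equation}
The jets carry the transports ${\cal U}=\sum Q_n\cos nz$ along $x$ and
${\cal W}=\sum Q_n\sin nz$ along $z$. Integrating the heat equation across the layer
and using Eq.~(\ref{wall}) gives the boundary condition for Eq.~(\ref{int}):
\begin{equation}\label{bc}
\partial_y\theta-Y\theta+{\cal W}={\cal U}\,\partial_x\theta+{\cal W}\,\partial_z\theta
\qquad(y=0).
\end{equation}
For $Y=0$, Eqs.~(\ref{int})--(\ref{bc}) are those of \cite{vasil}.

It remains to find $P$. We average the horizontal momentum equation over the depth
and denote the average by a bar. Because $\bar{\bf u}$ is divergence free, its
Coriolis force is a gradient. The Ekman layer on each plate exerts a drag equal to
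$(2E)^{-1/2}$ times the velocity just outside it. It also exerts a transverse stress,
which is a gradient for geostrophic flow \cite{green}. Thus
\begin{equation}\label{baro}
\sigma^{-1}\big(\partial_t\bar{\bf u}+\nabla\cdot\overline{{\bf u}{\bf u}}\big)
=-\nabla\tilde p+\nabla^2\bar{\bf u}-\ell^{-2}(\bar{\bf u}+{\bf u}_b),
\end{equation}
where ${\bf u}_b$ is the depth-varying part of the velocity, averaged over the two
plates. It vanishes for odd $n$. A wave with $n=1$ therefore forces $\bar{\bf u}$ only
at second order in its amplitude, and Eq.~(\ref{baro}) then has three regions.

For $y\sim\delta$, viscosity balances the Reynolds stress of the $n=1$ jet, as in
classical boundary-layer streaming. With $Q=Q_1$, the total velocities there are
$\delta\,u=-Qf'\cos z$ and $v=(f-1)(\partial_xQ+Q)\cos z$. The balance reads
\[
\sigma\,\partial_\eta^2\bar u=\tfrac12f'^2\,\partial_x(Q^2)
+\tfrac12\,\partial_\eta\big[f'(1-f)\big]\,Q(\partial_xQ+Q),
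\]
with $\bar u=0$ at $\eta=0$ and $\partial_\eta\bar u\to0$ as $\eta\to\infty$. We integrate
twice, using $\int_0^\infty\eta f'^2d\eta=\frac34$ and
$\int_0^\infty f'(1-f)\,d\eta=-\frac12$. At the edge of the layer $\bar u$ then equals
\begin{equation}\label{slip}
u_s=-\sigma^{-1}\big(\tfrac14Q^2+Q\,\partial_xQ\big).
\end{equation}
For $y\sim\ell$, viscosity balances the drag, so that $\bar u=u_se^{-y/\ell}$. For
$y\gg\ell$ the drag dominates, and $\bar{\bf u}+{\bf u}_b$ is irrotational. Its
$x$-independent part vanishes, since an annulus supports no mean azimuthal pressure
gradient. Finally, $P=0$ on the wall.

\medskip
{\em Onset and linear stability.}
At fixed $\sigma$, stationary and oscillatory bulk modes require
$R=O(\Omega^{4/3})$ \cite{chandra}. So do the modes on a perfectly conducting wall
\cite{HB}. This means $r\sim1/\delta$. Since $r\delta\to0$ in our limit, the onset is
decided by Eqs.~(\ref{int})--(\ref{bc}). For $\theta=e^{st+ikx-qy}\sin nz$ they give
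\begin{equation}\label{disp}
q+B+\beta(k^2+n^2)+\gamma s=\frac rn\,\frac{ik}{n+ik},\qquad q^2=s+k^2+n^2,
\end{equation}
with $q=q_R+iq_I$ and $q_R>0$. All modes decay at $r=0$, and the continuous spectrum
$s\le-k^2-n^2$ is always damped. The threshold is therefore the smallest $r$ for
which $s=i\omega$. We abbreviate
\[
a=\frac{ik}{1+ik},\qquad m={\rm Re}\,a=|a|^2=\frac{k^2}{1+k^2}.
\]

{\em (a) Conducting sheet.} Let $\beta\gg1$, with $B/\beta$ and $D=\beta/\gamma$ fixed.
The ratio $D$ is the thermal diffusivity of the sheet relative to the fluid. Now $q$
is negligible in the first of Eqs.~(\ref{disp}), whose real part gives
$r=n(k^2+n^2)[B+\beta(k^2+n^2)]/k^2$. This increases with $n$. For $n=1$ it has a single
minimum, at
\begin{equation}\label{onA}
k^4=1+B/\beta,\qquad r_c=\beta(1+k^2)^2,\qquad \omega=Dk(1+k^2).
\end{equation}
Since $\partial_k^2a=2/(1+ik)^3$, we obtain
\begin{equation}\label{skkA}
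\gamma\,\partial_k^2s=-\frac{2\beta k}{1+k^2}\big[4k+i(3-k^2)\big].
\end{equation}

{\em (b) Lined conductor.} Let $\beta=0$ and $B\gg1$, with $\gamma\sqrt B$ fixed.
The real part of Eq.~(\ref{disp}) shows that mode $n$ needs $r>nB$. For $n=1$ we put
$M=1+2\gamma q_R$ and use $\omega=2q_Rq_I$. The marginality conditions become
\[
r=(B+q_R)(1+k^{-2}),\qquad Mq_I=(B+q_R)/k .
\]
For every $k$, therefore, $r>B+q_R$ and
\[
q_R^2=k^2+1+q_I^2>k^2+\frac{B^2}{M^2k^2}\ge\frac{2B}M .
\]
The product $Mq_R^2$ increases with $q_R$, so this is a lower bound on $q_R$. The bound
is attained, to leading order, only at $k^2=B/M$. The critical mode thus has
\begin{equation}\label{onB}
k^2=B/M,\qquad q=(\sqrt2+i)k,\qquad r_c=B+\sqrt2\,k+O(1),
\end{equation}
far below the modes with $n\ge2$. Here $M=1+2\sqrt2\gamma k$, or equivalently
$\gamma\sqrt B=(M-1)\sqrt{M/8}$, so each $M\ge1$ corresponds to one value of
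$\gamma\sqrt B$. Near this point Eq.~(\ref{disp}) reads $q+\gamma s=r-B+ir/k$, with
$r\simeq Mk^2$. One differentiation gives $\partial_kq=-i$ and
$\partial_ks=-2\sqrt2\,ik$. A second gives
$\partial_k^2q+\gamma\partial_k^2s=2iM/k$ and $2q\,\partial_k^2q=\partial_k^2s+4$.
With $1+2\gamma q=M+i(M-1)/\sqrt2$, it follows that
\begin{equation}\label{skkB}
\partial_k^2s=-\frac{4(M+1-i\sqrt2M)}{1+2\gamma q}
=-\frac4{|1+2\gamma q|^2}\Big[2M-i\,\frac{3M^2-1}{\sqrt2}\Big].
\end{equation}
For both walls ${\rm Re}\,\partial_k^2s<0$, and
$\partial_rs=a/(\gamma+1/2q)$ has a positive real part.

\medskip
{\em Amplitude expansion.}
From now on $r$, $k$, $\omega$ and $q$ take their critical values, and the wall is again
arbitrary. With $\phi=kx+\omega t$, the first-order fields are
\[
\theta=F\sin z,\qquad F=Ae^{i\phi-qy}+{\rm c.c.},\qquad Q_1=raAe^{i\phi}+{\rm c.c.}
\]
At a distance $\Delta r$ above threshold, the envelope obeys \cite{CH}
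\begin{equation}\label{amp}
\partial_tA-(\partial_k\omega)\,\partial_xA=\Delta r\,(\partial_rs)A
-\tfrac12(\partial_k^2s)\,\partial_x^2A-g|A|^2A .
\end{equation}
If ${\rm Re}\,g>0$, a change of frame and of scales turns this into Eq.~(\ref{cgle}) with
\begin{equation}\label{cs}
c_1=\frac{{\rm Im}\,\partial_k^2s}{{\rm Re}\,\partial_k^2s},\qquad
c_3=-\frac{{\rm Im}\,g}{{\rm Re}\,g}.
\end{equation}

At second order the interior is not forced, because $J(F,F)=0$. The right side of
Eq.~(\ref{bc}) is
\[
\tfrac12Q_1(\partial_xF+F)\sin2z
=\big[2rm|A|^2+(\tfrac12ikrA^2e^{2i\phi}+{\rm c.c.})\big]\sin2z .
\]
The response is $\theta=G\sin2z$, where
\[
G=T_0|A|^2e^{-2y}+(T_2A^2e^{2i\phi-q_2y}+{\rm c.c.}),\qquad q_2^2=4k^2+4+2i\omega .
\]
By Eq.~(\ref{Q}), $Q_2=\frac12raT_2A^2e^{2i\phi}+{\rm c.c.}$, with no mean part.
Equation~(\ref{bc}) then yields
\begin{equation}\label{T}
T_0=-\frac{2rm}{2+B+4\beta},\qquad
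T_2=-\frac{ikr}{2q_2+2[B+4\beta(1+k^2)+2i\gamma\omega]-ra}.
\end{equation}

The slip velocity (\ref{slip}) is $u_0|A|^2+(u_2A^2e^{2i\phi}+{\rm c.c.})$, with
\[
u_0=-\frac{r^2m}{2\sigma},\qquad u_2=-\frac{r^2a^2}{\sigma}\big(\tfrac14+ik\big).
\]
The stream function of ${\bf u}_b$ is $-\frac12rG$. The depth-averaged flow therefore
consists of a mean velocity $U_0|A|^2$ and a stream function
$P_2A^2e^{2i\phi}+{\rm c.c.}$, where
\begin{subequations}\label{P}
\begin{align}
U_0&=rT_0e^{-2y}+u_0e^{-y/\ell},\\
P_2&=\tfrac12rT_2\big(e^{-q_2y}-e^{-2ky}\big)-\ell u_2\big(e^{-2ky}-e^{-y/\ell}\big).
\end{align}
\end{subequations}

At third order we need the terms proportional to $|A|^2Ae^{i\phi}\sin z$. We call their
coefficient $N$ on the right side of Eq.~(\ref{bc}), and $I(y)$ in $J(p,\theta)$. The
$\sin z$ part of the former is
$\frac12Q_1\partial_xG-Q_1G+\frac12Q_2(F-\partial_xF)$. That of the latter is
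$-\frac34rJ(F,G)+J(P,F)$. Using $(1+ik)a=(ik-1)a^*=ik$, we find
\begin{subequations}\label{NI}
\begin{align}
N&=-raT_0+\tfrac54ikrT_2,\\
I&=\tfrac34ikr\big[2T_0e^{-(q+2)y}-(q_2+2q^*)T_2e^{-(q^*+q_2)y}\big]
+ik\big[U_0e^{-qy}+(P_2'-2q^*P_2)e^{-q^*y}\big].
\end{align}
\end{subequations}
The resonant third-order temperature, $\vartheta(y)|A|^2Ae^{i\phi}\sin z$, satisfies
\[
\vartheta''-q^2\vartheta=I-ge^{-qy},\qquad \vartheta'(0)+q\vartheta(0)=N-\gamma g .
\]
Multiplying the first equation by $e^{-qy}$ and integrating gives
\begin{equation}\label{g}
g=\frac{H}{\gamma+1/2q},\qquad H=N+\int_0^\infty e^{-qy}I\,dy .
\end{equation}
Since $P_2(0)=0$, the last term of $I$ contributes
$-2kq_I\int_0^\infty P_2e^{-2q_Ry}dy$. All the integrals are elementary, and for
$|q|\ell\ll1$ they sum to
\begin{equation}\label{H}
\frac Hr=-T_0\Big[a-\frac{5ik}{4(q+1)}\Big]+\frac{ikT_2}4\,Z
-\Lambda k\Big[\frac{im}2+\rho\,a^2\big(\tfrac14+ik\big)\Big],
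\end{equation}
where
\begin{equation}\label{Z}
\rho=\frac{q_I}{k+q_R},\qquad Z=2+\frac{10iq_I}{q_2+2q_R}-2i\rho .
\end{equation}
The rotation rate and the Prandtl number enter only through $\Lambda$. Rigid plates are
essential for this. With stress-free plates the drag in Eq.~(\ref{baro}) is absent, and
the reduced equations do not contain $\Omega$.

Two checks can be made. First, advection must conserve $\int\theta^2$. If the weight
$e^{-qy}$ in Eq.~(\ref{g}) is replaced by $e^{-q^*y}$, Eq.~(\ref{NI}) gives
$2\,{\rm Re}\,H=-2rmT_0+{\rm Re}(ikrT_2)$. This exactly cancels the second-order term
$2rmT_0+{\rm Re}(ikrT_2^*)$. Second, for an insulating wall Eq.~(\ref{disp}) gives
$k^2=2+\sqrt3$ and $r_c^2=6\sqrt3$, which is the known threshold \cite{HB,vasil}. In that
case $\Lambda\to0$, and Eqs.~(\ref{cs}), (\ref{g}) and (\ref{H}) give
$(c_1,c_3)=(0.41,-0.33)$. This lies near the relaxational line, in line with
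\cite{KC,HS}.

\medskip
{\em Paths through the phase diagram.}
{\em (a)} For the conducting sheet, Eq.~(\ref{skkA}) gives
\begin{equation}
c_1=\frac{3-k^2}{4k}.
\end{equation}
As $B/\beta$ runs from 0 to 8, $k$ runs from 1 to $\sqrt3$ and $c_1$ from $\frac12$ to 0.
In this limit $g=H/\gamma$, and Eqs.~(\ref{onA}) and (\ref{T}) give
\[
T_0=-\frac{2k^2(1+k^2)}{k^4+3},\qquad T_2=-\frac{ik(1+k^2)}{k^2+6+3ik}.
\]
For $D\to0$ we have $q=\sqrt{1+k^2}$, $\rho=0$ and $Z=2$, so that
\begin{equation}\label{HA}
\frac Hr=\frac{2k^2(1+k^2)}{k^4+3}\Big[a-\frac{5ik}{4(q+1)}\Big]
+\frac{k^2(1+k^2)}{2(k^2+6+3ik)}-\frac{ik^3\Lambda}{2(1+k^2)} .
\end{equation}
The real part is positive and independent of $\Lambda$. The bifurcation is therefore
forward, and $c_3$ grows linearly and without bound with $\Lambda$. For the first two
terms, the ratios $-{\rm Im}/{\rm Re}$ are $[5q^2/4(q+1)-1]/k$ and $3k/(k^2+6)$. Both lie
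between 0 and $\frac23$ when $1\le k\le\sqrt3$. Each path thus starts, at $\Lambda=0$,
with $0<c_1c_3\le\frac13$. As $\Omega$ is lowered it crosses the Newell line and passes
through all larger $c_3$. Since $c_1$ does not depend on $D$ and $c_3$ is continuous in
$D$, any given point with $0<c_1\le\frac12$ and $c_1c_3>1$ is reached once $D$ is small
enough.

For $B=0$, Eq.~(\ref{HA}) becomes
\[
\frac Hr=\frac{18}{29}+i\Big[\frac{13}{29}-\frac54(\sqrt2-1)-\frac\Lambda4\Big],
\]
which is Eq.~(\ref{resA}). The Newell line is met at $\Lambda=4.69$. To cross it, $D$ need
not be small. For $B=0$ and general $D$, the last term in Eq.~(\ref{H}) is
$\Lambda[4\rho-i(2+\rho)]/8$, so $c_3\to(2+\rho)/4\rho$ at large $\Lambda$. This exceeds
the Newell value 2 when $\rho<\frac27$. With $q^2=2+2iD$, that is the case for $D\le1.18$.

{\em (b)} For the lined conductor, Eq.~(\ref{skkB}) gives the $c_1$ of Eq.~(\ref{resB}).
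Now $k\gg1$, and to leading order $a=1$, $T_0=-2$ and $T_2=-ik$. Only the terms of order
$k^2$ survive in Eq.~(\ref{H}). From Eq.~(\ref{onB}), $\rho=\sqrt2-1$ and
$q_2=2k\sqrt{1+i\sqrt2}$. Hence, for all $M$,
\[
Z=2+\frac{5i}{\sqrt2+\sqrt{1+i\sqrt2}}-2i(\sqrt2-1)=2.4298+1.0066\,i,
\qquad H=\tfrac14rk^2\big[Z-4i(\sqrt2-1)\Lambda\big].
\]
So $H$ is a positive multiple of $1+i\tau$, with $\tau$ as in Eq.~(\ref{resB}). Also,
$1/(\gamma+1/2q)$ is a positive multiple of
$(\sqrt2+i)[M-i(M-1)/\sqrt2]=\mu+i$. Therefore
\[
g\propto(1+i\tau)(\mu+i)=(\mu-\tau)+i(1+\mu\tau),
\]
which completes Eq.~(\ref{resB}). The bifurcation is always forward, because
$\mu\ge\sqrt2>\tau$.

The coefficient $c_3$ increases monotonically with $\Lambda$ and tends to $\mu$. For all
$M\ge1$,
\[
\frac12\le\frac{|c_1|}\mu=\frac{3M^2-1}{6M^2-2M}<1 .
\]
At $\Lambda=0$ the lower bound gives $c_1c_3\ge\mu(1+\mu\tau)/2(\mu-\tau)$. This exceeds 1
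if $\tau\mu^2-\mu+2\tau>0$, which holds for every $\mu$ because $8\tau^2=1.37>1$. The wave
is thus unstable at high rotation rates. The upper bound shows that $c_3$ passes through
$-c_1$ at a finite $\Lambda$. Every path therefore connects the chaotic region with the
relaxational line; Table~\ref{tab} gives examples. As $M\to\infty$, both $|c_1|$ and the
product $c_1c_3$ at $\Lambda=0$ diverge. The Newell line is then crossed where it borders
on phase chaos.

\begin{table}[h]
\caption{\label{tab}The lined conductor, from Eq.~(\ref{resB}). The last two columns give
$\Lambda$ on the Newell line and on the relaxational line.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$&$c_1$&$c_3$ at $\Lambda=0$&$c_1c_3$ at $\Lambda=0$&$\Lambda_{\rm Newell}$&$\Lambda_{\rm relax}$\\
\hline
1&$-0.71$&$-1.59$&1.12&0.09&4.8\\
2&$-1.94$&$-0.79$&1.54&0.31&7.9\\
4&$-4.15$&$-0.57$&2.38&0.45&14.1
\end{tabular}
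\end{ruledtabular}
\end{table}

\medskip
{\em Neglected terms.}
Because $r$ is large, the omitted terms must be compared with $H\sim rk^2$. For both walls
$1\lesssim k\sim|q|\lesssim r^{1/2}$ and $\omega\lesssim r$. Per power of the amplitude,
$Q_1\sim r$, $Q_2\sim P_2\sim rk$ and $u_s\sim r^2k/\sigma$.

{\em (1)} The temperature varies across the $\delta$ layer by a fraction $r\delta$.

{\em (2)} Inertia lets two jets with transports $Q$ and $Q'$ force a depth-varying
transport of order $k\delta QQ'/\sigma$. This changes $Q_2$ and $H$ by a fraction
$r\delta/\sigma$. The slip flow acting on the first-order jet adds
$k\delta^2u_sr/\sigma$ to $H$, a fraction $(r\delta/\sigma)^2$.

{\em (3)} The Ekman drag on the $n=2$ jet drives a depth-averaged transport of order
$Q_2\delta/\ell$, which changes $P_2$ by a fraction $\delta/\ell$. Ekman pumping changes
the jets by a fraction $(\delta/\ell)^2$.

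{\em (4)} Equation~(\ref{P}) omits relative corrections $k\ell$ and $\omega\ell^2/\sigma$.
It also omits a mean flow $\ell^2r^2k^3/\sigma$ due to the interior Reynolds stress,
which changes $H$ by a fraction $\Lambda k\ell$. Advection of the vorticity of the $\ell$
layer forces a vertical transport $Erku_s/\sigma\ell$, a fraction $\Lambda^2\ell$ of $H$.

{\em (5)} For the lined conductor, $r$ and $B$ nearly cancel in Eq.~(\ref{disp}), so the
corrections (1) and (3) to each of them need not be small compared with $q$. However, the
linearized layer equations have real coefficients, up to terms in $k\delta$ and
$\omega\delta^2$ whose effect is $O(r\delta)$ relative to $q$. They contain $k$ only
through the condition $v=0$, as $1/ik$, and $s$ only through $B+\gamma s$. The corrected
dispersion relation is thus $q+b_1\gamma s=b_0+ib_2r/k$, with real constants $b_j$ and
$b_1,b_2=1+O(r^{-1/3})$. The change in $b_0$ only shifts $r_c$ by a fraction
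$O(r^{-1/3})$.

{\em (6)} In a channel of width $L$, a modulated mean transport must be returned through
the interior. This adds a nonlocal term to Eq.~(\ref{amp}) \cite{plaut}. The mean
transport $\int U_0\,dy$ is $O(r)$, so the term has relative size $1/k^2L$ and vanishes
for a wide channel.

The limits taken for the two walls add errors $O(r^{-1})$ and $O(r^{-1/2})$. Altogether, in
a wide channel the corrections to $c_1$ and $c_3$ are $O(r^{-1/3})=O(\Omega^{-1/12})$ at
fixed $\sigma$ and $\Lambda$. For a sufficiently conducting wall, any given finite range of
$\Lambda$ lies within the domain of the expansion.

How close is this to the laboratory? A sheet with large $\beta$ and $D\lesssim1$ is natural
for gases, since solids conduct heat much better than a gas but often diffuse it more
slowly. For liquids the natural choice is a coated metal wall, with $M\approx1$. There are
two limitations. First, $\Lambda$ varies only as $\Omega^{-1/4}$, so one cell would cover a
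segment of its path. For example, a sixteenfold change of $\Omega$ takes Eq.~(\ref{resA})
from $c_3=1.5$ to $2.9$, across the Newell value 2. Second, the expansion parameter
decreases slowly. For $\sigma=0.7$ and $\beta=10$, Eq.~(\ref{resA}) puts the crossing at
$\Omega\approx5\times10^5$, where $r\delta\approx0.8$. At such values our formulas are only
a guide, and the centrifugal force must also be kept small. Locating the crossing in a
given cell will need a numerical calculation, which we have not made. The calculation of
\cite{HS} remains the appropriate one for $\sigma\approx0.15$ and $\Omega\sim10^3$.

In summary, a rapidly rotating annulus with a conducting side wall realizes a supercritical
CGLE whose coefficients the rotation rate moves across the Newell line. This extends the
proposal of \cite{HS} in four ways.
{\em (i)} It holds for every Prandtl number, instead of $0.1\lesssim\sigma\lesssim0.2$.
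{\em (ii)} It holds for rigid plates, whose friction is what makes the tuning possible.
{\em (iii)} The coefficients are known in closed form, and either $|c_1|$ or $|c_3|$ can be
made arbitrarily large in the chaotic region.
{\em (iv)} Only one wave is unstable, so a single CGLE applies without any preparation of
the initial state.

\end{document}
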